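\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb, hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\NB}{\mathcal N_B}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{\bf Rigidity theorems by the curvature of the analytic capacity and the zeros of the Szeg\"o kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On any planar domain carrying a non-constant bounded holomorphic function, the metric $c_B(z)|dz|$ defined by the analytic capacity has curvature at most $-4$. We prove Suita's conjecture of 1973 that the value $-4$ is attained at a single point if and only if the domain is biholomorphic to a disk less a set removable for bounded holomorphic functions. The proof rests on a Harnack inequality for the Szeg\"o and Garabedian kernels which holds on all planar domains with an absolute constant. We also obtain higher-order and two-point rigidity theorems, and show that the Ahlfors function is locally Lipschitz in its base point for the supremum norm. Finally, we extend the Ahlfors--Garabedian count of the zeros of the Szeg\"o kernel to arbitrary planar domains.
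\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{Keywords. Ahlfors function, analytic capacity, curvature, Garabedian kernel, Harnack inequality, Suita conjecture, Szeg\"o kernel.\\ Mathematics Subject Classification. Primary 30C40; Secondary 30C85, 30F45, 30H05.}

\section{Introduction}

Let $\Omega\subset\C$ be a domain. Its Bergman kernel $K$, logarithmic capacity $c_\beta$, analytic capacity $c_B$ and area $v(\Omega)$ are related by
\begin{equation}\label{chain}
\pi K\ \ge\ c_\beta^2\ \ge\ c_B^2\ \ge\ \frac{\pi}{v(\Omega)}.
\end{equation}
Each of these inequalities is rigid, in the sense that equality at one point determines the domain up to a conformal map and a negligible set. The first is the Suita Conjecture \cite{S72}, proved by B\l ocki \cite{Bl} and, with its equality part, by Guan and Zhou \cite{GZ}. The equality cases of the other two are due to Minda \cite{Mi} and to Dong, Treuer and Zhang \cite{DTZ}.

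Since $\partial\bar\partial\log c_\beta=\pi K$, the Suita Conjecture says that $c_\beta(z)|dz|$ has curvature at most $-4$, with equality only on a disk less a polar set. A year after stating it, Suita turned to the other metric in \eqref{chain}. Write $\D(z_0,r)$ for an open disk and $\D=\D(0,1)$, and recall that
$$
c_B(a)=\sup\{|f'(a)|: f\in\Hol(\Omega,\D),\ f(a)=0\}.
$$
We call $\Omega$ {\it nontrivial} if it carries a non-constant bounded holomorphic function. Then $c_B>0$ everywhere, and there is a unique extremal function $f_a$ with $f_a'(a)>0$, the {\it Ahlfors function} \cite{F69, H64}.

\begin{theorem}[Suita \cite{S73}]\label{suita}
On a nontrivial domain, $c_B$ is real-analytic and
$$
\kappa_B:=-\frac{\Delta\log c_B}{c_B^2}\ \le\ -4 .
$$
\end{theorem}

A compact subset of $\C_\infty=\C\cup\{\infty\}$ is of class $\NB$ if its complement carries only constant bounded holomorphic functions. We call a relatively closed subset of a domain {\it removable} if all its compact subsets are of class $\NB$. Bounded holomorphic functions extend across such a set \cite{G72}, so deleting it does not change $c_B$. Suita conjectured that this accounts for all cases of equality.

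\medskip
\noindent{\bf Suita's Curvature Conjecture} \cite{S73}: {\it If $\kappa_B=-4$ at one point of a nontrivial domain, then the domain is biholomorphic to a disk less a removable set.}
\medskip

Suita \cite{S76} confirmed this for domains with more than one nondegenerate boundary component, and Burbea \cite{Bu1, Bu2} treated finitely connected domains and extended Theorem \ref{suita} to curvatures of higher order. These results do not cover, for example, the complement of a Cantor set of positive analytic capacity, and to our knowledge the general case has remained open. Our first theorem settles it.

\begin{theorem}[Rigidity theorem of the curvature of $c_B$]\label{main}
Let $\Omega\subset\C$ be a nontrivial domain. Then $\kappa_B(z_0)=-4$ at some $z_0\in\Omega$ if and only if $\Omega$ is biholomorphic to $\D\setminus P$, where $P$ is a possibly empty removable set.
\end{theorem}

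In particular, on each nontrivial domain either $\kappa_B\equiv-4$ or $\kappa_B<-4$ everywhere. Unlike its counterpart for $c_\beta$, the theorem is false on Riemann surfaces; see Remark \ref{myrberg}.

\medskip

Every nontrivial domain has a Szeg\"o kernel $S(z,a)$ and a Garabedian kernel $L(z,a)$, obtained by exhaustion (\cite{S73, Sm}; see Appendix \ref{appA}). They satisfy
$$
c_B(a)=2\pi S(a,a),\qquad f_a(z)=\frac{S(z,a)}{L(z,a)}.
$$
For $j\ge0$ and $a,b\in\Omega$, set
$$
J_j=\det\big(\partial^k\bar\partial^{\,l}c_B\big)_{k,l=0}^j,\qquad c^*(a,b)=\sup\{|u(a)|:u\in\Hol(\Omega,\D),\ u(b)=0\}.
$$
Up to a factor $2\pi$, the quotients $J_j/J_{j-1}$ are the higher-order Szeg\"o kernels. Theorem \ref{main} is the case $j=1$ of the next result. The two inequalities in it are known, the first from the work of Burbea \cite{Bu2} and the second as the necessary condition in Pick's theorem. The equality statement for arbitrary domains is what is new.

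\begin{theorem}[Higher-order and two-point rigidity]\label{higher}
Let $\Omega\subset\C$ be a nontrivial domain. Then for $j\ge1$ and $a\ne b$ in $\Omega$,
\begin{align}
J_j(a)&\ \ge\ (j!)^2\,c_B^{2j+1}(a)\,J_{j-1}(a),\label{ineqJ}\\
1-\frac{|S(a,b)|^2}{S(a,a)S(b,b)}&\ \ge\ c^*(a,b)^2.\label{ineqP}
\end{align}
Moreover, the following are equivalent:
\begin{enumerate}
\item[$1.$] equality holds in \eqref{ineqJ} for some $j\ge1$ and some $a$;
\item[$2.$] equality holds in \eqref{ineqP} for some $a\neq b$;
\item[$3.$] $\Omega$ is biholomorphic to a disk less a removable set.
\end{enumerate}
\end{theorem}

On a finitely connected domain, equality forces the Ahlfors function to have only one zero, and its degree finishes the proof. On a general domain there is no degree, because the zeros of the Ahlfors functions of an exhaustion can escape to the boundary. We overcome this with an estimate that depends neither on the connectivity nor on the shape of the boundary. Let $\delta(a)$ be the distance from $a$ to $\partial\Omega$, and call a bounded domain {\it regular} if its boundary consists of finitely many disjoint analytic Jordan curves.

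\begin{theorem}[Harnack inequality for the Szeg\"o and Garabedian kernels]\label{harnack}
Let $\Omega\subset\C$ be a nontrivial domain and let $|b-a|\le\delta(a)/4$. Then
$$
|S(z,b)|\le|L(z,b)|\le13\,|L(z,a)|,\qquad z\in\Omega\setminus\D(a,\delta(a)/2).
$$
If $\Omega$ is regular, then also $|S(x,b)|\le13\,|S(x,a)|$ for every $x\in\partial\Omega$.
\end{theorem}

On a simply connected domain, $|S(x,a)|^2/S(a,a)$ is the Poisson kernel, and the last assertion comes from the usual Harnack inequality. In general this function is not harmonic in $a$, and the proof is by a count of zeros.

\begin{corollary}\label{lip}
On every nontrivial domain, $\displaystyle\sup_\Omega|f_b-f_a|\le112\,\frac{|b-a|}{\delta(a)}$ for all $a,b\in\Omega$.
\end{corollary}

We have not tried to optimize the constants. The Szeg\"o and Garabedian kernels also figure in the recent solutions of Smith's slope problem \cite{Zh} and of the subadditivity problem for analytic capacity \cite{Sub}. Those results compare different compact sets, whereas we compare different base points, and they are not used here.

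\medskip

Our last topic is the theorem of Ahlfors \cite{A47} and Garabedian \cite{Ga}: on a regular domain of connectivity $q$, the function $f_a$ has exactly $q$ zeros, so $S(\cdot,a)$ has exactly $q-1$. Much less is known on general domains. Havinson \cite{H64} proved that the set of values omitted by $f_a$ is removable, but values can be omitted even when no part of the boundary is removable \cite{Y92}. Define the {\it essential connectivity} $N(\Omega)\in\{1,2,\dots,\infty\}$ as the supremum of the number of pairwise disjoint, relatively open and closed subsets of $\C_\infty\setminus\Omega$ that are not of class $\NB$. Zeros are always counted with multiplicity.

\begin{theorem}[Zeros of the Szeg\"o kernel]\label{zeros}
Let $\Omega\subset\C$ be a nontrivial domain. For every $a\in\Omega$ the Ahlfors function $f_a$ has at most $N(\Omega)$ zeros. For all $a$ in a dense $G_\delta$ subset of $\Omega$ it has exactly $N(\Omega)$ zeros, and $S(\cdot,a)$ has exactly $N(\Omega)-1$.
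\end{theorem}

This answers the Szeg\"o kernel version of Lu Qi-Keng's question for all planar domains. For the Bergman kernel of a finite Riemann surface, see Suita and Yamada \cite{SY}.

\begin{corollary}[Rigidity theorem of zero-free Szeg\"o kernels]\label{lu}
A nontrivial domain is biholomorphic to a disk less a removable set if and only if $S(\cdot,a)$ has no zeros for all $a$ in some non-empty open subset.
\end{corollary}

Section \ref{sec2} contains the Harnack inequality and Corollary \ref{lip}. The rigidity theorems are proved in Section \ref{sec3}, and the zeros of the Szeg\"o kernel are counted in Section \ref{sec4}. Two appendices supply the convergence of the kernels under exhaustion and the structure of domains of finite essential connectivity.

\section{Harnack Inequality for the Szeg\"o Kernel}\label{sec2}

Let $\Omega$ be a regular domain with boundary curves $\Gamma_1,\dots,\Gamma_q$ and positively oriented unit tangent $T$. Write $S_a=S(\cdot,a)$ and $L_a=L(\cdot,a)$. We use the following classical facts \cite{Be, Ga}.

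The kernel $S$ is the reproducing kernel of the Hardy space for arc length $ds$, whose norm we denote by $\|\cdot\|$. The kernel $L$ is antisymmetric, and $(z-a)L(z,a)$ is holomorphic in both variables and equals $1/2\pi$ on the diagonal. Both $S_a$ and $L_a$, together with their derivatives in $a$, continue analytically across $\partial\Omega$. The function $L_a$ has no zeros on $\overline\Omega$, we have $f_a=S_a/L_a$ and $c_B(a)=2\pi S(a,a)$, and
\begin{equation}\label{bdry}
\overline{S_a}=\tfrac1i\,L_a\,T\quad\text{on }\partial\Omega.
\end{equation}

\begin{definition}
Let $k,\ell,w$ be meromorphic near $\overline\Omega$, with no poles on $\partial\Omega$. We call $(k,\ell)$ a conjugate pair if $k$ is holomorphic and $\bar k=\ell T/i$ on $\partial\Omega$. We call $w$ self-conjugate if $\bar w=wT/i$ on $\partial\Omega$.
\end{definition}

A conjugate pair also satisfies $\bar\ell=kT/i$, so $\eta\ell+\bar\eta k$ is self-conjugate for every $\eta\in\C$. By \eqref{bdry}, $(S_a,L_a)$ is a conjugate pair. Hence for $\xi\ne0$,
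$$
w_\xi:=\xi L_a+\bar\xi S_a=L_a(\xi+\bar\xi f_a)
$$
is self-conjugate, with one pole and no zeros in $\Omega$.

Parametrize a curve $\Gamma_j$ periodically by arc length $s\in\mathbb R$, and write $T/i=e^{i\theta(s)}$ with $\theta$ real-analytic. Then $w$ is self-conjugate on $\Gamma_j$ exactly when $we^{i\theta/2}$ is real, and for a conjugate pair
\begin{equation}\label{realform}
(\eta\ell+\bar\eta k)\,e^{i\theta/2}=2\re\big(\eta\,\ell\,e^{i\theta/2}\big).
\end{equation}
The next lemma is a form of the classical count of zeros of a half-order differential on the Schottky double, cf.\ \cite{Ga, He}.

\begin{lemma}\label{count}
Let $w\not\equiv0$ be self-conjugate, with $Z$ zeros and $M$ poles in $\Omega$ and $Z_j$ zeros on $\Gamma_j$. Then each $Z_j$ is odd, and
\begin{equation}\label{counteq}
Z+\sum_{j=1}^q\frac{Z_j-1}{2}=M-1.
\end{equation}
\end{lemma}

\begin{proof}
Since $\Gamma_j$ is a Jordan curve in the plane, $\theta$ changes by $\pm2\pi$ over one period. So the real-analytic real function $we^{i\theta/2}$ changes sign over one period, and $Z_j$ is odd.

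Between boundary zeros we have $d\arg w=-d\theta/2$, and the total change of $\theta$ along $\partial\Omega$ is $2\pi(2-q)$. The argument principle, in which boundary zeros have weight $1/2$, gives $Z+\frac12\sum Z_j-M=(q-2)/2$. This is \eqref{counteq}.
\end{proof}

Thus if $w$ has $M-1$ interior zeros, all its boundary zeros are simple. We turn this observation into a comparison principle.

\begin{proposition}[Comparison principle]\label{compare}
Let $\Omega$ be regular and let $(k,\ell)$ be a conjugate pair. Let $V\Subset\Omega$ be a smoothly bounded open set containing $a$ and all poles of $\ell$ in $\Omega$. Then
$$
|\ell|\le R\,|L_a|\ \text{ on }\overline\Omega\setminus V,\qquad\text{where }\ R=\max_{\partial V}\frac{|\ell|+|k|}{|L_a|-|S_a|}.
$$
\end{proposition}

\begin{proof}
The function $\ell/L_a$ is holomorphic on $\overline\Omega\setminus V$, and its modulus is at most $R$ on $\partial V$. By the maximum principle it suffices to bound it on $\partial\Omega$. Suppose that $|\ell(x)|>R|L_a(x)|$ at some $x\in\Gamma_j$. Put $p=L_ae^{i\theta/2}$, so that $w_\xi e^{i\theta/2}=2\re(\xi p)$, and let a prime denote $d/ds$.

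For $\xi\ne0$, Lemma \ref{count} shows that $w_\xi$ has only simple zeros on $\partial\Omega$. Therefore the real-linear map
\begin{equation}\label{jet}
\C\ni\xi\longmapsto\big(\re(\xi p(x)),\ \re(\xi p'(x))\big)\in\mathbb R^2
\end{equation}
is injective, and hence onto.

By \eqref{realform} there is a unimodular $\eta$ such that $w=\eta\ell+\bar\eta k$ satisfies $|w(x)|=2|\ell(x)|$. Since $we^{i\theta/2}$ is real and \eqref{jet} is onto, we can choose $\xi$ so that the self-conjugate function
$$
h=w_\xi-w
$$
vanishes at $x$ to order at least two. From $2|\xi||L_a(x)|\ge|w_\xi(x)|=2|\ell(x)|$ we get $|\xi|>R$. Consequently
$$
|w_\xi|\ge|\xi|\,(|L_a|-|S_a|)>|\ell|+|k|\ge|w|\quad\text{on }\partial V.
$$
In particular $h\not\equiv0$. By Rouch\'e's theorem, the number of zeros minus the number of poles in $V$ is the same for $h$ as for $w_\xi$, namely $-1$. All $M$ poles of $h$ lie in $V$, so $h$ has at least $M-1$ zeros in $\Omega$. Now \eqref{counteq} forces $Z_j=1$, which contradicts the multiple zero at $x$.
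\end{proof}

To estimate $R$ we use a standard bound for the Garabedian function, cf.\ \cite{G72}.

\begin{lemma}\label{Lbound}
On a regular domain,
$$
\left|4\pi^2L(z,b)^2-\frac1{(z-b)^2}\right|\le\frac{c_B(b)}{\delta(z)},\qquad z,b\in\Omega,\ z\ne b.
$$
\end{lemma}

\begin{proof}
By antisymmetry, the Laurent series of $L_b$ at $b$ has no constant term. So $4\pi^2L_b^2-(\cdot-b)^{-2}$ is holomorphic on $\overline\Omega$. Since $\int_{\partial\Omega}(\zeta-b)^{-2}(\zeta-z)^{-1}d\zeta=0$, Cauchy's formula shows that its value at $z$ is
$$
\frac1{2\pi i}\int_{\partial\Omega}\frac{4\pi^2L_b(\zeta)^2}{\zeta-z}\,d\zeta.
$$
It remains to note that $\|L_b\|^2=\|S_b\|^2=c_B(b)/2\pi$.
\end{proof}

From now on, for a nontrivial domain $\Omega$ we fix regular domains $\Omega_n\Subset\Omega_{n+1}$ with union $\Omega$. Their kernels, analytic capacities and distance functions are $S_n$, $L_n$, $c_n$ and $\delta_n$. By Proposition \ref{stability}, $S_n\to S$ and $L_n\to L$ locally uniformly, and $L$ has no zeros.

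\begin{proof}[{\bf Proof of Theorem \ref{harnack}}]
First let $\Omega$ be regular. Put $\delta=\delta(a)$ and $V=\D(a,\delta/2)$. The Schwarz lemma gives $c_B(a)\le1/\delta$, $c_B(b)\le4/(3\delta)$, and $|f_a|\le1/2$ on $\partial V$. For $z\in\partial V$ we have $\delta(z)\ge\delta/2$ and $|z-b|\ge\delta/4$. By Lemma \ref{Lbound},
$$
4\pi^2|L_a|^2\ge\frac{4-2}{\delta^2},\qquad4\pi^2|L_b|^2\le\frac{16+8/3}{\delta^2}\qquad\text{on }\partial V.
$$
Since $|S_b|\le|L_b|$ and $|S_a|\le|L_a|/2$ there, the constant of Proposition \ref{compare} for the pair $(S_b,L_b)$ satisfies $R\le4\sqrt{28/3}<13$. This proves the first assertion on $\overline\Omega\setminus V$, and the second follows from \eqref{bdry}.

For general $\Omega$ and $|b-a|<\delta(a)/4$, apply this to $\Omega_n$ and let $n\to\infty$, using $\delta_n(a)\nearrow\delta(a)$. The case $|b-a|=\delta(a)/4$ follows by continuity.
\end{proof}

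\begin{proof}[{\bf Proof of Corollary \ref{lip}}]
By exhaustion we may assume that $\Omega$ is regular. We may also assume $|b-a|<\delta(a)/4$, since otherwise the bound exceeds $2$. Fix $x\in\partial\Omega$ and let $g(b)=L(x,b)/L(x,a)$. Then $g$ is holomorphic on $\D(a,\delta(a)/4)$, with $g(a)=1$ and $|g|\le13$. The Schwarz lemma gives $|g(b)-1|\le56|b-a|/\delta(a)$. By \eqref{bdry}, $f_b(x)/f_a(x)=\overline{g(b)}/g(b)$, so
$$
|f_b(x)-f_a(x)|=2|\sin\arg g(b)|\le2|g(b)-1|.
$$
The maximum principle completes the proof.
\end{proof}

The Poisson--Szeg\"o measures
$$
d\lambda_{a,n}=\frac{|S_n(\cdot,a)|^2}{S_n(a,a)}\,ds
$$
are probability measures on $\partial\Omega_n$. By the reproducing property,
\begin{equation}\label{represent}
\int h\,d\lambda_{a,n}=h(a)\quad\text{for $h$ holomorphic on }\overline{\Omega_n}.
\end{equation}

\begin{corollary}\label{chaining}
For every compact set $Q$ in a nontrivial domain $\Omega$ there are a constant $C$ and a compact set $Q'\subset\Omega$ such that, for all $a,b\in Q$,
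$$
|L(z,b)|\le C|L(z,a)|\ \text{ for }z\in\Omega\setminus Q',\qquad\lambda_{b,n}\le C\lambda_{a,n}\ \text{ for all large }n.
$$
\end{corollary}

\begin{proof}
We may assume that $Q$ is connected. Let $d=\min_Q\delta$ and $Q'=\bigcup_{a\in Q}\overline{\D(a,\delta(a)/2)}$. For large $n$ we have $\delta_n\ge d/2$ on $Q$. Any two points of $Q$ are joined by a chain in $Q$ with a bounded number of steps, each of length at most $d/8$. Apply Theorem \ref{harnack} along the chain, on $\Omega$ and on $\Omega_n$. Finally, $S_n(a,a)$ is bounded above and below on $Q$, uniformly for large $n$.
\end{proof}

\section{Rigidity Theorem of the Curvature of $c_B$}\label{sec3}

Throughout this section $\Omega$ is nontrivial, and $H^\infty$ is the algebra of bounded holomorphic functions on $\Omega$. This algebra separates points. Indeed, let $h\in H^\infty$ be non-constant and $a\ne b$. If $h-h(b)$ vanishes to order $m\ge0$ at $a$, then $(h-h(b))/(z-a)^m$ is bounded and vanishes at $b$ but not at $a$.

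\begin{definition}
A function $u\in\Hol(\Omega,\D)$ is inner if $\int(1-|u|^2)\,d\lambda_{a,n}\to0$ as $n\to\infty$.
\end{definition}

By Corollary \ref{chaining}, this does not depend on $a$. {\it Every Ahlfors function is inner.} To see this, note that $f_aL_n(\cdot,a)$ is holomorphic on $\overline{\Omega_n}$ and equals $S(a,a)$ at $a$. Hence
$$
S(a,a)^2\le S_n(a,a)\,\|f_aL_n(\cdot,a)\|^2=S_n(a,a)^2\int|f_a|^2\,d\lambda_{a,n},
$$
and $S_n(a,a)\to S(a,a)$.

The next lemma replaces the degree of a proper map. For the Ahlfors function, the identity \eqref{isom} in its proof is due to Fisher \cite{F69}.

\begin{lemma}\label{degree}
Let $u$ be inner with exactly $m$ zeros, $1\le m<\infty$, and suppose that $|u|$ is bounded below by a positive constant outside a compact subset of $\Omega$. Then:
\begin{enumerate}
\item[$1.$] $u$ takes no value at more than $m$ points;
\item[$2.$] if $m=1$, then $u$ is a biholomorphism onto $\D\setminus P$ with $P$ removable.
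\end{enumerate}
\end{lemma}

\begin{proof}
For $h\in H^\infty$ and $z\in\Omega$, \eqref{represent} gives
$$
|h(z)|^2\le\int|h|^2d\lambda_{z,n}\le\|uh\|_\infty^2+\|h\|_\infty^2\int(1-|u|^2)\,d\lambda_{z,n}.
$$
Letting $n\to\infty$, we obtain
\begin{equation}\label{isom}
\|uh\|_\infty=\|h\|_\infty,\qquad h\in H^\infty.
\end{equation}
So for each $\omega\in\D$, multiplication by $u-\omega$ on $H^\infty$ is injective with closed range. By the stability of the index of semi-Fredholm operators \cite[Chapter IV, \S5]{Ka}, the codimension of $(u-\omega)H^\infty$ does not depend on $\omega\in\D$.

The lower bound on $|u|$ shows that $uH^\infty$ consists of all functions in $H^\infty$ that vanish at the zeros of $u$ to at least the same order. So the codimension is at most $m$. Evaluations at distinct points of $u^{-1}(\omega)$ are linearly independent and annihilate $(u-\omega)H^\infty$. This proves Part 1.

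Let $m=1$, so that $u$ is injective, and let $z_0$ be its zero. Given $h_0\in H^\infty$ with $\|h_0\|_\infty<1$, we run Schur's algorithm:
$$
\gamma_k=h_k(z_0),\qquad h_{k+1}=\frac1u\cdot\frac{h_k-\gamma_k}{1-\bar\gamma_kh_k}.
$$
Each $h_{k+1}$ is bounded, and $\|h_{k+1}\|_\infty<1$ by \eqref{isom}. Solve these relations for $h_0$ and replace $h_{k+1}$ by $0$. This gives $\Phi_k\in\Hol(\D,\D)$ such that $h_0-\Phi_k\circ u$ vanishes to order at least $k+1$ at $z_0$. By Montel's theorem, $h_0=\Phi\circ u$ for some bounded holomorphic $\Phi$ on $\D$.

Thus, with $P=\D\setminus u(\Omega)$, every bounded holomorphic function on $\D\setminus P$ extends to $\D$. In particular $P$ has no interior point $p$, since $1/(\cdot-p)$ would not extend. It follows that a bounded holomorphic function on the complement of a compact subset of $P$ extends to $\C_\infty$, and so is constant.
\end{proof}

All the equality cases will be derived from one statement.

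\begin{proposition}\label{criterion}
Let $F\subset\Omega$ be a finite set, $a\in F$, $u\in\Hol(\Omega,\D)$ and $t\in\C\setminus\{0\}$. For all large $n$, let $(k_n,\ell_n)$ be a conjugate pair on $\Omega_n$ whose poles lie in $F$, and set
$$
\phi_n=\frac{\ell_n}{L_n(\cdot,a)},\qquad M_n=\frac{\|k_n\|^2}{S_n(a,a)}.
$$
Suppose that $u\phi_n$ is holomorphic on $\overline{\Omega_n}$ and equals $t$ at $a$. Then $M_n\ge|t|^2$. If $M_n\to|t|^2$, then $u$ is inner, $u\phi_n\to t$ locally uniformly, and $|u|$ is bounded below by a positive constant outside a compact subset of $\Omega$.
\end{proposition}

\begin{proof}
On $\partial\Omega_n$ we have $|\phi_n|=|k_n|/|S_n(\cdot,a)|$, so $M_n=\int|\phi_n|^2d\lambda_{a,n}$. By \eqref{represent},
\begin{equation}\label{defect}
M_n-|t|^2=\int|u\phi_n-t|^2\,d\lambda_{a,n}+\int(1-|u|^2)\,|\phi_n|^2\,d\lambda_{a,n}\ \ge\ 0.
\end{equation}
Suppose that the left side tends to $0$. Since $|t|^2\le2|u\phi_n-t|^2+2|\phi_n|^2$, multiplying by $1-|u|^2$ and integrating shows that $u$ is inner. By \eqref{represent} and Corollary \ref{chaining}, for $z$ in a compact set,
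$$
|u(z)\phi_n(z)-t|^2\le\int|u\phi_n-t|^2\,d\lambda_{z,n}\le C\,(M_n-|t|^2)\longrightarrow0.
$$

Let $V$ be a union of small disks centered at the points of $F$, with disjoint closures in $\Omega$, such that $u\ne0$ on $\partial V$. On $\partial V$ we have three estimates for large $n$. First, $\ell_n=\phi_nL_n(\cdot,a)$ is uniformly bounded, because $\phi_n\to t/u$. Second, $k_n$ is uniformly bounded, because $|k_n(z)|^2\le M_nS_n(a,a)S_n(z,z)$. Third,
$$
|L_n(\cdot,a)|-|S_n(\cdot,a)|\longrightarrow|L_a|\,(1-|f_a|)>0
$$
uniformly. Proposition \ref{compare} therefore gives a constant $R$, independent of $n$, such that $|\phi_n|\le R$ on $\Omega_n\setminus V$. Letting $n\to\infty$ yields $|u|\ge|t|/R$ on $\Omega\setminus V$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{higher}}]
We first treat \eqref{ineqJ}. Let $J_{j,n}$ be the determinant $J_j$ of $\Omega_n$ at $a$. Since $S_n\to S$ locally uniformly, $J_{j,n}\to J_j(a)$. Choose constants $\alpha_0,\dots,\alpha_j$, depending on $n$ and with $\alpha_j=1$, so that
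$$
k_n=\sum_{l=0}^j\bar\alpha_l\,\partial_{\bar a}^{\,l}S_n(\cdot,a)
$$
is orthogonal to $\partial_{\bar a}^{\,l}S_n(\cdot,a)$ for all $l<j$. The Gram matrix of these derivatives has the entries $\partial^k\bar\partial^{\,l}c_n(a)/2\pi$, so
$$
M_n=\frac{J_{j,n}}{c_n(a)\,J_{j-1,n}}.
$$
Differentiating \eqref{bdry} in $a$ shows that $k_n$ and $\ell_n=\sum\alpha_l\,\partial_a^{\,l}L_n(\cdot,a)$ form a conjugate pair. The only pole of $\phi_n$ is at $a$, with leading term $j!/(z-a)^j$. So Proposition \ref{criterion} applies with
$$
F=\{a\},\qquad u=f_a^{\,j},\qquad t=j!\,c_B^j(a).
$$
The inequality $M_n\ge|t|^2$ gives \eqref{ineqJ} in the limit. By induction, all $J_j(a)$ are positive.

If equality holds in \eqref{ineqJ}, then $M_n\to|t|^2$. Hence $|f_a|$ is bounded below outside a compact set, and $f_a^{\,j}\phi_n\to t\neq0$. As $\phi_n$ is holomorphic off $a$, the simple zero at $a$ is the only zero of $f_a$. Lemma \ref{degree} now gives Condition 3.

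\medskip

Next we treat \eqref{ineqP}. Let $u$ be extremal for $c^*(a,b)$, so that $u(b)=0$ and $t:=u(a)$ has modulus $c^*(a,b)>0$. With $\beta_n=S_n(a,b)/S_n(b,b)$, put
$$
k_n=S_n(\cdot,a)-\bar\beta_nS_n(\cdot,b),\qquad\ell_n=L_n(\cdot,a)-\beta_nL_n(\cdot,b).
$$
This is a conjugate pair, and
$$
M_n=1-\frac{|S_n(a,b)|^2}{S_n(a,a)S_n(b,b)}.
$$
Moreover $\phi_n(a)=1$, and $\phi_n$ is holomorphic except for at most a simple pole at $b$. Proposition \ref{criterion} with $F=\{a,b\}$ gives \eqref{ineqP}.

If equality holds, then $u$ is inner, $|u|$ is bounded below outside a compact set, and $u\phi_n\to t$. The last fact shows that $u$ vanishes only at $b$, and there to first order. Again Lemma \ref{degree} gives Condition 3.

\medskip

Conversely, let $\varphi:\Omega\to\D\setminus P$ be a biholomorphism with $P$ removable. After composing with an automorphism of $\D$, we may assume $\varphi(a)=0$. Bounded holomorphic functions extend across $P$, so $c_B=|\varphi'|/(1-|\varphi|^2)$ and $c^*(a,b)=|\varphi(b)|$. By polarization,
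\begin{equation}\label{model}
4\pi^2S(z,w)^2=\frac{\varphi'(z)\overline{\varphi'(w)}}{\big(1-\varphi(z)\overline{\varphi(w)}\big)^2},
\end{equation}
which gives equality in \eqref{ineqP}. Near $a$ we have $c_B=\sum_{k\ge0}|e_k|^2$, where $e_k=\sqrt{\varphi'}\,\varphi^k$ vanishes to order exactly $k$ at $a$. Hence
$$
J_j(a)=\prod_{k=0}^j|e_k^{(k)}(a)|^2=\prod_{k=0}^j(k!)^2c_B^{2k+1}(a),
$$
and equality holds in \eqref{ineqJ}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
We have $J_0=c_B$ and $J_1=c_B^2\,\partial\bar\partial\log c_B=-\kappa_Bc_B^4/4$. Thus $\kappa_B(z_0)=-4$ means equality in \eqref{ineqJ} at $z_0$ with $j=1$. The preceding proof shows that this implies Condition 3 of Theorem \ref{higher}, and that Condition 3 gives equality at every point.
\end{proof}

\begin{remark}\label{myrberg}
Planarity cannot be dropped, as Myrberg's classical example shows. Let $X$ be a two-sheeted cover of $\D$ branched over a discrete sequence that violates the Blaschke condition. If $h$ is bounded and holomorphic on $X$, the square of the difference of its two branches is a bounded holomorphic function on $\D$ vanishing on that sequence, so it is zero. Hence $c_B|dz|$ is the pull-back of the Poincar\'e metric. It has curvature $-4$ off the branch points, although $X$ has infinite genus.
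\end{remark}

\section{Zeros of the Szeg\"o Kernel}\label{sec4}

Let $\Omega$ be nontrivial and $E=\C_\infty\setminus\Omega$. By a {\it piece} we mean a non-empty, relatively open and closed subset $E'$ of $E$. The set $\C_\infty\setminus E'$ is connected. Indeed, a component not containing $\Omega$ would lie in the closed set $E\setminus E'$ and yet have its boundary in $E'$.

Each piece has arbitrarily small smoothly bounded neighborhoods $W\subset\C_\infty$ with $\partial W\subset\Omega$ and $W\cap E=E'$. Given such a $W$, call $h$ {\it admissible} if it is holomorphic near $\overline W\cap\Omega$ and bounded on $W\cap\Omega$.

Let $h$ be admissible, $z\in\Omega\setminus\overline W$, and $n$ large. By \eqref{bdry}, $S_n(\zeta,z)L_n(\zeta,z)\,d\zeta=i|S_n(\zeta,z)|^2ds$ on $\partial\Omega_n$. So Cauchy's theorem on $W\cap\Omega_n$ gives
\begin{equation}\label{flux}
S_n(z,z)\int_Wh\,d\lambda_{z,n}=i\int_{\partial W}h(\zeta)\,S_n(\zeta,z)L_n(\zeta,z)\,d\zeta.
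\end{equation}
In the same way,
$$
\left|\int_{\partial W}h(\zeta)L_n(\zeta,z)^2\,d\zeta\right|\le\sup_{W\cap\Omega}|h|\cdot S_n(z,z)\,\lambda_{z,n}(W).
$$
Using \eqref{flux} with $h=1$ on the right side and letting $n\to\infty$, we get
\begin{equation}\label{flux2}
\left|\int_{\partial W}h(\zeta)L(\zeta,z)^2\,d\zeta\right|\le\sup_{W\cap\Omega}|h|\cdot\left|\int_{\partial W}S(\zeta,z)L(\zeta,z)\,d\zeta\right|.
\end{equation}

\begin{lemma}\label{null}
Let $\tau\not\equiv0$ be meromorphic on $\Omega$ with no poles on $\partial W$. If $\int_{\partial W}h\tau^2d\zeta=0$ for all admissible $h$, then $E'\in\NB$.
\end{lemma}

\begin{proof}
Let $g$ be bounded and holomorphic on $\C_\infty\setminus E'$, and put
$$
\Psi_g(p)=\frac1{2\pi i}\int_{\partial W}\frac{g(\zeta)\tau(\zeta)^2}{\zeta-p}\,d\zeta.
$$
By hypothesis, $\Psi_g$ vanishes outside $\overline W$. By the jump formula, $\Psi_g=g\tau^2$ in $W$ near $\partial W$. So $\Psi_g/\Psi_1$ is meromorphic on $W$ and agrees with $g$ near $\partial W$. Therefore $g$ is the restriction of a rational function. The same applies to $e^g$, so $g$ is constant.
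\end{proof}

The next lemma is a local version of Havinson's theorem on the range of the Ahlfors function.

\begin{lemma}\label{range}
Suppose that $E'\notin\NB$ and $a\in\Omega\setminus\overline W$. Let $r=\max_{\partial W}|f_a|$. Then the closure of $f_a(W\cap\Omega)$ contains the annulus $\{r<|\omega|<1\}$.
\end{lemma}

\begin{proof}
Suppose that an open disk $B$ in the annulus misses $f_a(W\cap\Omega)$. Let $\mu$ be a weak limit of a subsequence of the push-forwards of $\lambda_{a,n}|_W$ under $f_a$. Since $f_a$ is inner, $\mu$ is carried by $\partial\D$.

For $\omega\in B$ and for $|\omega|>1$, the function $1/(f_a-\omega)$ is admissible. So \eqref{flux} gives, for these $\omega$,
$$
\int\frac{d\mu(t)}{t-\omega}=\frac i{S(a,a)}\int_{\partial W}\frac{S_aL_a}{f_a-\omega}\,d\zeta.
$$
The right side is holomorphic on $\{|\omega|>r\}$. By the identity theorem, the two sides agree on this set off $\partial\D$. Thus the Cauchy transform of $\mu$ agrees almost everywhere near $\partial\D$ with a holomorphic function, and $\mu=0$.

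Now \eqref{flux} with $h=1$ gives $\int_{\partial W}S_aL_a\,d\zeta=0$. By \eqref{flux2} and Lemma \ref{null} with $\tau=L_a$, we conclude that $E'\in\NB$, a contradiction.
\end{proof}

The Harnack inequality now lets us detect zeros that escape to the boundary by moving the base point.

\begin{lemma}\label{escape}
Suppose that $N(\Omega)\ge2$. Suppose also that, for all $b$ in a neighborhood of $a$, the zeros of $f_b$ lie in one compact subset of $\Omega$. Then $|f_a|$ is bounded below by a positive constant outside a compact subset of $\Omega$.
\end{lemma}

\begin{proof}
Otherwise there are points $z_k\in\Omega$ with $z_k\to x\in E$ and $f_a(z_k)\to0$. Consider the following functions of $b$:
$$
\sigma_k(b)=\frac{S(b,z_k)}{L(a,z_k)},\qquad\tau_k(b)=\frac{L(b,z_k)}{L(a,z_k)}.
$$
We have $|\sigma_k|\le|\tau_k|$. By Corollary \ref{chaining} and the antisymmetry of $L$, on any compact set both are holomorphic and uniformly bounded for large $k$. After passing to a subsequence, $\sigma_k\to\sigma$ and $\tau_k\to\tau$ locally uniformly on $\Omega$, with $\tau(a)=1$.

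Since $|\sigma_k(b)|=|f_b(z_k)|\,|\tau_k(b)|$, we have $\sigma(a)=0$. By hypothesis, $\sigma_k$ has no zeros in a fixed neighborhood of $a$ for large $k$. Hurwitz's theorem gives $\sigma\equiv0$.

As $N(\Omega)\ge2$, there is a piece $E'\notin\NB$ that does not contain $x$. Choose $W$ for this piece. Then $z_k\notin\overline W$ for large $k$, and \eqref{flux2} gives
$$
\left|\int_{\partial W}h\tau_k^2\,d\zeta\right|\le\sup_{W\cap\Omega}|h|\cdot\left|\int_{\partial W}\sigma_k\tau_k\,d\zeta\right|\longrightarrow0
$$
for every admissible $h$. By Lemma \ref{null}, $E'\in\NB$, a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{zeros}}]
The zeros of $f_a=S_a/L_a$ are the point $a$ and the zeros of $S_a$, so it suffices to consider $f_a$. Put $N=N(\Omega)$.

If $N<\infty$, then by Proposition \ref{finite}, $\Omega$ is biholomorphic to a regular domain of connectivity $N$ less a removable set. Its Ahlfors functions correspond to restrictions of those of the regular domain, so they have at most $N$ zeros.

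For an integer $q$ with $1\le q\le N$, let $U_q$ be the set of $a$ for which $f_a$ has at least $q$ zeros. It is open by Corollary \ref{lip} and Hurwitz's theorem. By Baire's theorem, it remains to prove that $U_q$ is dense.

Suppose that a disk in $\Omega$ misses $U_q$. Choose $a$ in this disk so that the number $m$ of zeros of $f_a$ is largest. Then $1\le m<q$, so $N\ge2$. For $b$ near $a$, the function $f_b$ has $m$ zeros close to those of $f_a$, and by maximality it has no others. Lemma \ref{escape} and Part 1 of Lemma \ref{degree} show that $f_a$ takes no value at more than $m$ points.

On the other hand, choose $q$ disjoint pieces that are not of class $\NB$, with neighborhoods $W_1,\dots,W_q$ whose closures are disjoint and omit $a$. By Lemma \ref{range}, the open sets $f_a(W_i\cap\Omega)$ are all dense in some annulus $\{r<|\omega|<1\}$. So they have a common point, and $f_a$ takes this value at $q>m$ points. This contradiction completes the proof.
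\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{lu}}]
On a domain biholomorphic to a disk less a removable set, $S$ has no zeros by \eqref{model}. Conversely, if $S_a$ has no zeros for all $a$ in a non-empty open set, then $N(\Omega)=1$ by Theorem \ref{zeros}, and Proposition \ref{finite} applies.
\end{proof}

\begin{remark}
Exceptional base points do occur. If we delete from an annulus the zero of $S(\cdot,a)$, we obtain a domain with $N(\Omega)=2$ on which $S(\cdot,a)$ has no zeros. So one base point is not enough in Corollary \ref{lu}, in contrast with Theorem \ref{main}. We do not know whether the exceptional set in Theorem \ref{zeros} always has analytic capacity zero.
\end{remark}

\begin{remark}
If $\Omega$ is nontrivial and $\C_\infty\setminus\Omega$ is totally disconnected, then $N(\Omega)=\infty$ by Proposition \ref{finite}. On such a domain $S(\cdot,a)$ has infinitely many zeros for a dense $G_\delta$ set of points $a$. By Corollary \ref{lu} and Theorem \ref{main}, we also have $\kappa_B<-4$ everywhere.
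\end{remark}

\appendix
\bigskip
\noindent{\LARGE\bf Appendices}

\section{Stability of the Szeg\"o and Garabedian Kernels}\label{appA}

The following result is due to Suita \cite{S73}; see also Smith \cite{Sm}. We include a short proof.

\begin{proposition}\label{stability}
Let $\Omega$ be nontrivial and let $\Omega_n$ be an exhaustion by regular domains. Then $S_n(z,a)$ and $(z-a)L_n(z,a)$ converge locally uniformly on $\Omega\times\Omega$ to limits $S(z,a)$ and $(z-a)L(z,a)$ that do not depend on the exhaustion. The second limit has no zeros, and $c_B(a)=2\pi S(a,a)$ and $f_a=S(\cdot,a)/L(\cdot,a)$.
\end{proposition}

\begin{proof}
By Montel's theorem, $c_n\searrow c_B$. Since $|S_n(z,a)|^2\le c_n(z)c_n(a)/4\pi^2$, the kernels $S_n$ form a normal family in $(z,\bar a)$. Every limit equals $c_B/2\pi$ on the diagonal, and is determined by this. So $S_n$ converges.

By Lemma \ref{Lbound}, the functions $2\pi(z-a)L_n(z,a)$ also form a normal family. They have no zeros and equal $1$ on the diagonal, so by Hurwitz's theorem every limit $2\pi(z-a)L(z,a)$ has no zeros. The quotient $S(\cdot,a)/L(\cdot,a)$ is bounded by $1$, vanishes at $a$, and has derivative $c_B(a)$ there. By the uniqueness of the Ahlfors function, it equals $f_a$. This determines $L$, so the whole sequence converges.
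\end{proof}

\section{Domains of Finite Essential Connectivity}\label{appB}

We use two standard facts \cite{G72}. Sets of class $\NB$ are nowhere dense, and the union of two disjoint sets of class $\NB$ is again of that class.

\begin{proposition}\label{finite}
Let $\Omega$ be nontrivial with $N=N(\Omega)<\infty$. Then $\C_\infty\setminus\Omega$ has exactly $N$ nondegenerate components, and $\Omega$ is biholomorphic to a regular domain of connectivity $N$ less a removable set. If $N=1$, the regular domain can be taken to be $\D$.
\end{proposition}

\begin{proof}
Partition $E=\C_\infty\setminus\Omega$ into pieces $E_1,\dots,E_N$ that are not of class $\NB$. Whenever $E_i$ is split into two pieces, at least one of them is not of class $\NB$, and by the maximality of $N$ exactly one is not. Hence the pieces contained in $E_i$ that are not of class $\NB$ are closed under finite intersections. Their intersection $Q_i$ is non-empty by compactness, and every piece either contains $Q_i$ or misses it. In a compact metric space, each component is the intersection of the open and closed sets that contain it. So $Q_i$ is a component of $E$.

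Every point of $P=E\setminus\bigcup Q_i$ lies in a piece of class $\NB$. Therefore $P$ is removable in the domain $\widetilde\Omega=\C_\infty\setminus\bigcup Q_i$, and it contains no nondegenerate continuum.

If some $Q_i$ were a point, a bounded holomorphic function on $\C_\infty\setminus E_i$ would extend across $E_i\setminus Q_i$ and then across $Q_i$, giving $E_i\in\NB$. So all the $Q_i$ are nondegenerate. By repeated use of the Riemann mapping theorem, $\widetilde\Omega$ is biholomorphic to a regular domain of connectivity $N$, and to $\D$ when $N=1$. The image of $P$ is removable, since the extension property for bounded holomorphic functions is preserved by biholomorphisms.
\end{proof}

\end{document}
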